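\documentclass[12pt,a4paper]{article}
\usepackage[OT1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\def\h{{\cal H}}
\def\bh{{\cal B}({\cal H})}
\def\be{{\cal B}_2({\cal H})}
\def\bk{{\cal B}_k({\cal H})}
\def\beh{{\cal B}_2({\cal H})_h}
\def\beah{{\cal B}_2({\cal H})_{ah}}
\def\ud{U_2({\cal H})}
\def\gr{Gr_{res}^0(p)}

\begin{document}

\title{A Fourier Series Proof of the Hopf-Rinow Theorem in the Sato Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\gr$ be the orbit of a projection $p$ under the group $\ud$ of unitaries $u$ with $u-1$ Hilbert-Schmidt. Andruchow and Larotonda showed that any two points $q_0,q_1$ of $\gr$ are joined by a minimal geodesic, which is unique if $\|q_0-q_1\|<1$. We give a short proof of this theorem. A curve of unitaries from $u$ to $e^xu$ becomes a loop when multiplied by $e^{-tx}$. Parseval's identity for this loop shows at once that $e^{tx}u$ is minimal if $\|x\|\le\pi$, and that it is the only minimal curve if $\|x\|<\pi$. Inserting a constant weight, we obtain minimality and uniqueness for the Schatten $k$-norms, $2<k<\infty$, as well.
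\end{abstract}

\setlength{\parindent}{0cm}

\section{Introduction}

Let $\h$ be a complex Hilbert space and $\bh$ its algebra of bounded operators, with operator norm $\|\ \|$. For $2\le k<\infty$, let $\bk$ be the Schatten ideal with norm $\|a\|_k=Tr(|a|^k)^{1/k}$. The subscripts $h$ and $ah$ indicate Hermitian and anti-Hermitian parts, and $R(a)$ is the range of $a$. Given an orthogonal projection $p$ of infinite rank and corank, put
$$
\ud=\{u\hbox{ unitary}: u-1\in\be\},\qquad \gr=\{upu^*:u\in\ud\}.
$$
The second set is the component of $p$ in the restricted, or Sato, Grassmannian (see \cite{al,ps}). It lies in the affine Hilbert space $p+\beh$, from which it inherits the trace metric. An operator is called \emph{$q$-diagonal} if it commutes with the symmetry $\epsilon_q=2q-1$, and \emph{$q$-codiagonal} if it anticommutes with $\epsilon_q$.

\medskip

Complete Hilbert manifolds may contain points which no geodesic joins \cite{atkin}. Andruchow and Larotonda proved that $\gr$ behaves as in finite dimension \cite[Theorems 4.8, 4.11, 4.12, 5.5, 5.6]{al}:
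\begin{enumerate}
\item If $z\in\beah$ is $q$-codiagonal and $\|z\|\le\pi/2$, the geodesic $e^{tz}qe^{-tz}$, $t\in[0,1]$, is minimal. If $\|z\|<\pi/2$, it is the only minimal curve between its endpoints.
\item Any $q_0,q_1\in\gr$ are joined by a minimal geodesic, unique if $\|q_0-q_1\|<1$.
\item The same holds when length is measured with the $k$-norm, $2<k<\infty$.
\end{enumerate}
The purpose of this paper is to give a simpler proof of these three statements.

\medskip

The difficulty lies in showing that $e^{tx}$ is a minimal curve of unitaries when $\|x\|\le\pi$. In \cite{al}, following an idea of Porta and Recht \cite{pr}, this is done for $x$ of finite spectrum by mapping the group to a product of spheres, and then for general $x$ by approximation. Uniqueness is drawn from the theory of Hilbert-Riemann manifolds. The $k$-norms take a separate argument, with two Jensen trace inequalities, Minkowski's inequality and a further approximation. Later, Andruchow, Larotonda and Recht \cite{alr} obtained uniqueness for even $k$ from a first variation formula. Antezana, Larotonda and Varela \cite{alv0,alv} proved minimality for all symmetric norms, using Thompson's theorem on products of exponentials \cite{thompson} and approximation by polygonal paths; the recent paper \cite{lar26} relies on their result. Larotonda \cite{lar19} treated bi-invariant metrics on Lie groups near the identity, through norming functionals and the differential of the exponential map. The papers \cite{alv0,alv,lar19} cover norms that we do not consider.

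\medskip

We replace these tools by one application of Parseval's identity (Lemma \ref{parseval}), together with H\"older's inequality when $k>2$. There is no approximation step, and uniqueness is simply the case of equality. The lemma is an operator form of Wirtinger's inequality, proved by Hurwitz's method \cite{hurwitz}. Its scalar case is the well-known lower bound for the magnetic Laplacian on a circle, used by Laptev and Weidl \cite{lw}. Turning paths into loops by means of a one-parameter group is a familiar device in the theory of loop groups \cite{ps}, and Brenier \cite{brenier} used a Poincar\'e inequality to prove that short geodesics of ideal fluids are minimal. To our knowledge, these ideas have not been applied to the present problem.

\medskip

The geodesic joining two projections is not new. It is the direct rotation of Davis and Kahan \cite{davis,dk}, and in \cite{al,and14,and20} it is built from Halmos' five-part decomposition of $\h$ and his model for two subspaces in generic position \cite{halmos}. Both formulas in our Lemma \ref{rotation} appear in \cite{al}. We only observe that the logarithm, used there when $\|q_0-q_1\|<1$, works in every case outside one finite dimensional subspace, so that Halmos' theorem is not needed.

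\medskip

A curve $\gamma:[0,1]\to\bh$ is \emph{Lipschitz for the $k$-norm} if $\|\gamma(t)-\gamma(s)\|_k\le C|t-s|$; its values need not lie in $\bk$. Piecewise smooth curves in $\ud$ or $\gr$ have this property for every $k\ge2$. As $\bk$ is reflexive, such a curve is differentiable almost everywhere and is the integral of its derivative. Its length is
$$
L_k(\gamma)=\int_0^1\|\dot\gamma(t)\|_k\,dt ,
$$
and parametrizing proportionally to arc length we can arrange that $\|\dot\gamma\|_k=L_k(\gamma)$ almost everywhere. When discussing $L_k$, we allow as competitors all curves which are Lipschitz for the $k$-norm, and we understand uniqueness up to monotone reparametrization. The corresponding distance is $d_k$.

\medskip

In Section 2 we identify the geodesics of $\gr$. This is known, and is included to keep the paper self-contained. In Section 3 we prove statements 1 and 2 (Theorems \ref{initial} and \ref{hr}), after their analogues for unitaries. In Section 4 we prove statement 3 (Theorem \ref{hrk}).

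\section{Differentiable structure and geodesics of $\gr$}

If $z$ is $q$-codiagonal, then $\epsilon_qe^{-tz}=e^{tz}\epsilon_q$, and so, as in \cite{pr},
\begin{equation}\label{sym}
e^{tz}\epsilon_qe^{-tz}=e^{2tz}\epsilon_q .
\end{equation}

\begin{prop}\label{manifold}
The orbit $\gr$ is a closed real analytic submanifold of $p+\beh$. Its geodesics starting at $q$ are the curves $\alpha(t)=e^{tz}qe^{-tz}$, with $z\in\beah$ $q$-codiagonal.
\end{prop}
\begin{proof}
Let $q$ belong to the closed set ${\cal P}$ of all projections in $p+\beh$. Consider the map $(y,z)\mapsto e^z(q+y)e^{-z}$, where $y\in\beh$ is $q$-diagonal and $z\in\beah$ is $q$-codiagonal. Its differential at the origin is $(y,z)\mapsto y+z\epsilon_q$, an isomorphism onto $\beh$, so the map is a chart of $p+\beh$ near $q$. Since $(q+y)^2-(q+y)=y(\epsilon_q+y)$, in this chart ${\cal P}$ is given by $y=0$. Thus ${\cal P}$ is a submanifold, whose tangent vectors at $q$ are the codiagonal operators $z\epsilon_q$. The orbits of $\ud$ are open in ${\cal P}$, hence also closed. By (\ref{sym}), $\dot\alpha(0)=z\epsilon_q$, and $\ddot\alpha=2z^2\epsilon_\alpha$ is $\alpha$-diagonal, that is, normal to ${\cal P}$.
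\end{proof}

Likewise, the geodesics of $\ud$ are the curves $\mu(t)=e^{tx}u$ with $x\in\beah$, because $\ddot\mu=x^2\mu$ is normal to the tangent space $\beah\,\mu$.

\section{Minimality of geodesics}

\begin{lem}\label{parseval}
Let $x\in\bh$ be anti-Hermitian with $\|x\|\le\pi$. Let $g:[0,1]\to\bh$ be Lipschitz for the $2$-norm, with $g(0)=g(1)$ and $xg(0)\in\be$. Then
$$
\int_0^1\|\dot g+xg\|_2^2\,dt\ \ge\ \int_0^1\|xg\|_2^2\,dt .
$$
If $\|x\|<\pi$, equality holds only when $g$ is constant.
\end{lem}
\begin{proof}
Put $g_n=\int_0^1e^{-2\pi int}g(t)\,dt$, which lies in $\be$ for $n\ne0$. The functions $xg$ and $\dot g+xg$ belong to $L^2([0,1],\be)$. Since $g(0)=g(1)$, their Fourier coefficients are $xg_n$ and $(x+2\pi in)g_n$. For $|\theta|\le\pi$ and $n\ne0$ we have $(\theta+2\pi n)^2\ge\theta^2+4\pi(\pi-|\theta|)$, and therefore $|x+2\pi in|^2\ge|x|^2+4\pi(\pi-\|x\|)$. By Parseval's identity, the left integral minus the right one equals
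$$
\sum_{n\ne0}\Bigl(\|(x+2\pi in)g_n\|_2^2-\|xg_n\|_2^2\Bigr)\ \ge\ 4\pi(\pi-\|x\|)\sum_{n\ne0}\|g_n\|_2^2 .
$$
Both assertions follow.
\end{proof}

In the next theorem $u$ need not belong to $\ud$, so we may later take $u=\epsilon_q$.

\begin{teo}\label{unitary}
Let $u$ be unitary and $x\in\beah$ with $\|x\|\le\pi$. Every curve of unitaries $\nu$ from $u$ to $e^xu$ satisfies $L_2(\nu)\ge\|x\|_2$, which is the length of $\mu(t)=e^{tx}u$. If $\|x\|<\pi$, equality holds only for $\mu$.
\end{teo}
\begin{proof}
Parametrize $\nu$ with constant speed and put $g(t)=e^{-tx}\nu(t)$. This is a curve of unitaries with $g(0)=g(1)=u$, and $\dot\nu=e^{tx}(\dot g+xg)$. By the lemma,
$$
L_2(\nu)^2=\int_0^1\|\dot g+xg\|_2^2\,dt\ \ge\ \int_0^1\|xg\|_2^2\,dt=\|x\|_2^2 .
$$
If $\|x\|<\pi$, equality forces $g\equiv u$, that is, $\nu=\mu$.
\end{proof}

Let $\log$ be the branch of the logarithm on the unit circle with values in $i(-\pi,\pi]$. It acts on unitaries by the Borel functional calculus. For anti-Hermitian $x$ with $\|x\|\le\pi$, the same calculus gives
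\begin{equation}\label{chord}
|e^x-1|=2\sin(|x|/2)\ge\tfrac2\pi|x| .
\end{equation}

\begin{coro}\label{hru}
Any $u_0,u_1\in\ud$ are joined by a minimal geodesic. If $\|u_0-u_1\|<2$, it is the only minimal curve joining them.
\end{coro}
\begin{proof}
Put $x=\log(u_1u_0^*)$. By (\ref{chord}), $x\in\beah$, and $\|x\|<\pi$ when $\|u_0-u_1\|<2$. Apply Theorem \ref{unitary} to $e^{tx}u_0$.
\end{proof}

We turn to $\gr$, beginning with geodesics of given initial velocity.

\begin{teo}\label{initial}
Let $q\in\gr$, and let $z\in\beah$ be $q$-codiagonal with $\|z\|\le\pi/2$. Then the geodesic $\alpha(t)=e^{tz}qe^{-tz}$, $t\in[0,1]$, has length $\|z\|_2$ and is minimal. If $\|z\|<\pi/2$, it is the only minimal curve between its endpoints.
\end{teo}
\begin{proof}
The injective map $\beta\mapsto2\beta-1$ takes curves of projections to curves of unitaries and doubles lengths. By (\ref{sym}) it takes $\alpha$ to $e^{2tz}\epsilon_q$. Apply Theorem \ref{unitary} with $x=2z$ and $u=\epsilon_q$.
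\end{proof}

It remains to see that these geodesics reach every point.

\begin{lem}\label{rotation}
Given $q_0,q_1\in\gr$, there is a $q_0$-codiagonal $z\in\beah$ such that
$$
e^zq_0e^{-z}=q_1\qquad\hbox{and}\qquad|z|=\arcsin|q_1-q_0| .
$$
\end{lem}
\begin{proof}
Write $\epsilon_j=2q_j-1$ and $u=\epsilon_1\epsilon_0$. Since $\epsilon_0u\epsilon_0=u^*$, the subspace $N=\ker(u+1)=\ker(\epsilon_0+\epsilon_1)$ reduces both $u$ and $\epsilon_0$. The eigenspaces of $\epsilon_0$ in $N$ are
$$
N_+=R(q_0)\cap\ker q_1,\qquad N_-=\ker q_0\cap R(q_1).
$$
These are the kernels of $T=q_1|_{R(q_0)}:R(q_0)\to R(q_1)$ and of its adjoint. If $q_1=vq_0v^*$ with $v\in\ud$, then $T$ differs from the unitary $v:R(q_0)\to R(q_1)$ by the restriction of the compact operator $q_1(1-v)$. By the Fredholm alternative, $\dim N_+=\dim N_-<\infty$. Choose a unitary $J:N_+\to N_-$ and define
$$
z=\frac\pi2\begin{pmatrix}0&-J^*\\ J&0\end{pmatrix}\ \hbox{ on }N=N_+\oplus N_-,\qquad z=\frac12\log u\ \hbox{ on }N^\perp .
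$$
Then $z^*=-z$, $\|z\|\le\pi/2$ and $e^{2z}=u$ (on $N$, because $(2z)^2=-\pi^2$). Clearly $z$ anticommutes with $\epsilon_0$ on $N$. On $N^\perp$ the number $-1$ is not an eigenvalue of $u$, so there $\epsilon_0(\log u)\epsilon_0=\log u^*=-\log u$. Thus $z$ is $q_0$-codiagonal, and (\ref{sym}) gives $e^z\epsilon_0e^{-z}=u\epsilon_0=\epsilon_1$.

Finally, $q_1-q_0=\frac12(u-1)\epsilon_0$ is Hermitian, so $(q_1-q_0)^2=\frac14(u-1)(u-1)^*$. By (\ref{chord}), $|q_1-q_0|=\sin|z|\ge\frac2\pi|z|$. This gives the formula for $|z|$ and shows that $z\in\be$.
\end{proof}

\begin{teo}\label{hr}
Any $q_0,q_1\in\gr$ are joined by a minimal geodesic, and
$$
d_2(q_0,q_1)=\bigl\|\arcsin|q_1-q_0|\,\bigr\|_2 .
$$
If $\|q_0-q_1\|<1$, this geodesic is the only minimal curve joining them.
\end{teo}
\begin{proof}
Apply Theorem \ref{initial} to the operator $z$ of Lemma \ref{rotation}, whose norm is $\arcsin\|q_1-q_0\|$.
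\end{proof}

\begin{coro}
The metric space $(\gr,d_2)$ is complete, and contains minimal geodesics of arbitrary length.
\end{coro}
\begin{proof}
By Theorem \ref{hr}, $\|q_0-q_1\|_2\le d_2(q_0,q_1)\le\frac\pi2\|q_0-q_1\|_2$, and $\gr$ is closed by Proposition \ref{manifold}. For the second claim, apply Theorem \ref{initial} to a $p$-codiagonal $z$ such that $|z|$ is $\pi/2$ times a projection of rank $2n$. The resulting geodesic has length $\frac\pi2\sqrt{2n}$.
\end{proof}

\section{$k$-norms}

Fix $2<k<\infty$ and define $r$ by $\frac1r+\frac1k=\frac12$. We use H\"older's inequality for Schatten norms \cite[Theorem 2.8]{simon}, in the form
\begin{equation}\label{holder}
\|wa\|_2\le\|w\|_r\|a\|_k\qquad(w\in{\cal B}_r(\h),\ a\in\bk).
\end{equation}

\begin{teo}\label{unitaryk}
Let $u$ be unitary and $x\in\bk_{ah}$ with $\|x\|\le\pi$. Every curve of unitaries $\nu$ from $u$ to $e^xu$ satisfies $L_k(\nu)\ge\|x\|_k$, which is the length of $\mu(t)=e^{tx}u$. If $\|x\|<\pi$, equality holds only for $\mu$.
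\end{teo}
\begin{proof}
We may suppose that $x\ne0$, that $u=1$ (multiply on the right by $u^*$), and that $\|\dot\nu\|_k=L_k(\nu)$ almost everywhere. Let $g(t)=e^{-tx}\nu(t)$ as before, and let $w=|x|^{k/2-1}$. This operator commutes with $x$, and
$$
\|w\|_r^2=\|x\|_k^{k-2},\qquad\|xw\|_2^2=\|x\|_k^k .
$$
By (\ref{holder}) the loop $wg$ is Lipschitz for the $2$-norm, so Lemma \ref{parseval} applies to it. Since $w\dot\nu=e^{tx}(w\dot g+xwg)$, we get
$$
\|x\|_k^{k-2}L_k(\nu)^2\ \ge\ \int_0^1\|w\dot\nu\|_2^2\,dt\ \ge\ \int_0^1\|xwg\|_2^2\,dt=\|x\|_k^k .
$$
Hence $L_k(\nu)\ge\|x\|_k$.

Suppose that equality holds and $\|x\|<\pi$. Then $wg\equiv w$ by the lemma, so $g(t)^*$ is the identity on $\overline{R(w)}=(\ker x)^\perp$. Being unitary, $g(t)$ has the form $1\oplus h(t)$ on $(\ker x)^\perp\oplus\ker x$. Then $\dot g+xg=x\oplus\dot h$, and $L_k(\nu)^k=\|x\|_k^k+\|\dot h\|_k^k$ almost everywhere. So $\dot h=0$, which means $g\equiv1$ and $\nu=\mu$.
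\end{proof}

\begin{teo}\label{hrk}
Corollary \ref{hru} and Theorems \ref{initial} and \ref{hr} hold with the $k$-norm in place of the $2$-norm, including their uniqueness assertions. In particular, one geodesic from $q_0$ to $q_1$ is minimal for all $2\le k<\infty$, and
$$
d_k(q_0,q_1)=\bigl\|\arcsin|q_1-q_0|\,\bigr\|_k .
$$
\end{teo}
\begin{proof}
In their proofs, use Theorem \ref{unitaryk} instead of Theorem \ref{unitary}. The exponents $x$ and $z$ do not depend on $k$, and they lie in $\be\subset\bk$.
\end{proof}

\end{document}
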